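\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Tan}{\operatorname{Tan}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Transversality of Singular Minimal Submanifolds]{Generic Transversality of Singular Minimal Submanifolds and Regularity of Area-Minimizing Surfaces in Generic Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
White proved that for a generic metric in a conformal class, simple closed minimal submanifolds are self-transverse and transverse to a given submanifold. We extend his theorem to minimal submanifolds with branch points or isolated conical singularities, we bound the codimension of the exceptional metrics, and we prove multijet versions, one of which allows area-minimizing cycles with arbitrary singular sets.

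In any conformal class on an $n$-manifold, $n\ge4$, the metrics with a singular $2$-dimensional area-minimizing cycle have codimension at least $n-2$. Those with a simple branched minimal surface have codimension at least $2n-6$. The latter bound is sharp, and for $n=3$ branch points can persist.
\end{abstract}
\maketitle

\section{Introduction}

Fix a smooth $n$-manifold $N$, a smooth metric $g_0$ on $N$, and an integer $m$ with $1\le m<n$. Let $\GG$ be either the set of smooth metrics conformal to $g_0$ or the set of all smooth metrics on $N$. Our first result is:

\begin{theorem}\label{main}
Let $\Gamma$ be a smooth submanifold of $N$ of dimension less than $n$. For all $g\in\GG$ outside a set of codimension at least $1$ (in particular, for generic $g$), every simple $g$-minimal conical immersion $F:M^m\to N$ has the following properties:
\begin{enumerate}[\upshape(1)]
\item $F$ is strongly transverse to $\Gamma$ and strongly self-transverse.
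\item Different ends of $F$ have different vertices, and no vertex lies on $\Gamma$ or on $F(M)$.
\item Every link of $F$ has Morse index $n$.
\end{enumerate}
\end{theorem}

A {\bf conical immersion} parametrizes the regular part of a compact immersed submanifold with finitely many singular points, the {\bf vertices}. Each end is asymptotic at its vertex to the cone over a closed immersed {\bf link}, and no rate of convergence is assumed (see \S\ref{conical}). Examples are closed minimal submanifolds, branched minimal surfaces, and the min-max hypersurfaces in closed $8$-manifolds.

We call $F$ {\bf simple} if $F^{-1}(F(x))=\{x\}$ and $F(x)$ is not a vertex for a dense set of $x\in M$. For closed minimal submanifolds this agrees, by unique continuation, with the definition in \cite{W}. Following \cite{W}, $F$ is {\bf strongly transverse} to $\Gamma$ if at each $p\in\Gamma$ the normal spaces of $\Gamma$ and of the sheets of $F$ through $p$ are linearly independent. It is {\bf strongly self-transverse} if this holds with $N$ in place of $\Gamma$. Codimension is defined in \S\ref{codim-section}. A set of codimension at least $c\ge1$ is meager, and generic families with fewer than $c$ parameters miss it.

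For closed $M$ and a meager exceptional set, Assertion (1) is White's theorem \cite[Theorems 1 and 2]{W}. Assertion (3) was proved by Carlotto, Li, and Wang \cite{CLW1} for embedded links and metrics generic among all metrics, building on \cite{LW}. Singular $F$ do occur for open sets of metrics; see \cite{CLW2} and Theorem~\ref{sharp}.

Theorem~\ref{main} follows from a general count. Let $\Gr$ be the bundle of $m$-planes in $TN$, and let
\[
 I(F)=\sum_s\,(\ind L_s-n),
\]
where $\ind L_s$ is the Morse index of the link of the $s$th end. Each term is nonnegative (Lemma~\ref{link}). We say that $F$ {\bf meets} a set $W\subset N^l\times\Gr^k$ if
$(p_1,\dots,p_l,\Tan(F,x_1),\dots,\Tan(F,x_k))\in W$
for the vertices $p_i$ of some $l$ distinct ends and for some distinct $x_1,\dots,x_k\in M$.

\begin{theorem}[Codimension Theorem]\label{count}
Let $k,l,\iota\ge0$ be integers, let $W$ be a submanifold of $N^l\times\Gr^k$, and suppose that
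\[
 c:=\iota+\codim W-km>0.
\]
Then the metrics $g\in\GG$ that admit a simple $g$-minimal conical immersion $F$ meeting $W$ with $I(F)\ge\iota$ form a set of codimension at least $c$.
\end{theorem}

There is also an analog of the multijet transversality theorem of Thom and Mather \cite{Ma}. Let $J^r$ be the manifold of $r$-jets of $m$-dimensional submanifolds of $N$. We say that $F$ is {\bf transverse} to a submanifold $W\subset(J^r)^k$ if the map $(x_1,\dots,x_k)\mapsto(j^rF(x_1),\dots,j^rF(x_k))$, defined on $k$-tuples of distinct points, is transverse to $W$.

\begin{theorem}\label{jets}
Let $W$ be a submanifold of $(J^r)^k$. Suppose that $\GG$ is the set of all metrics, or that $k=1$, or that $2m\le n$. Then for generic $g\in\GG$, every simple $g$-minimal conical immersion is transverse to $W$.
\end{theorem}

Some restriction is needed in a conformal class: the conclusion can fail when $m=2$ and $n=k=r=3$ (Proposition~\ref{triple}). For minimizers, we need no such restriction and no hypothesis on the singular set, which can be persistently non-isolated \cite{Liu}.

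\begin{theorem}\label{minimizers}
Suppose that $N$ is closed, and let $W$ be a submanifold of $(J^r)^k$. For generic $g\in\GG$, if $T$ is an $m$-dimensional integral or mod $2$ cycle that minimizes $g$-area in its homology class, then the regular part of $T$ is transverse to $W$.
\end{theorem}

For surfaces, the Codimension Theorem gives:

\begin{theorem}\label{surfaces}
Let $n\ge4$.
\begin{enumerate}[\upshape(1)]
\item The metrics in $\GG$ that admit a simple closed minimal surface with a branch point have codimension at least $2n-6$.
\item In each conformal class, the metrics that admit a locally area-minimizing $2$-dimensional integral cycle whose support is compact but is not a smoothly embedded surface have codimension at least $n-2$. For cycles mod~$2$, the codimension is at least $n$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{sharp}
For each $n\ge3$, the flat conformal class on some $n$-torus has a nonempty open set of smooth $(2n-6)$-parameter families, each of which contains a metric admitting a simple closed oriented minimal surface with a branch point. For $n=3$, such surfaces exist for a nonempty open subset of the space of all metrics.
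\end{theorem}

Moore \cite{Mo1} proved that branch points are generically absent when $n\ge4$, and he also treated one-parameter families. He works in the space of all metrics. So does White's generic regularity theorem for $2$-dimensional minimizing integral cycles \cite[\S12]{W}, which relies on Moore's. Moore's theorem is sometimes stated for $n\ge3$ (see \cite[Theorem A.14]{Sun}, quoting \cite[Theorem 5.1.1]{Mo2}). Theorem~\ref{sharp} shows that $n=3$ must be excluded. The number $2n-6$ agrees with the count of B\"ohme and Tromba \cite{BT} for disks in $\RR^n$. For related perturbation arguments at branch points, see \cite{Do,FMM}.

We do not use the Bumpy Metrics Theorem, and we do not construct a Banach manifold of singular solutions. Instead, we show that the {\em difference} of two nearby solutions almost solves the linearized equation, in a norm slightly weaker than the scale-invariant one. Comparing pairs of singular solutions is an idea from \cite{LW,CLW1}. Here it is made quantitative, and second countability replaces the covering theorems of those papers. The linear theory combines an index formula as in \cite{CLW1} with a version of White's use of the Runge property.

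One would like to have Theorem~\ref{main}(1) for the regular part of every stationary integral varifold. We do not prove that. Nor do we determine whether the bounds in Theorem~\ref{surfaces}(2) are optimal.

\section{Codimension}\label{codim-section}

Every $g\in\GG$ is uniquely of the form $g_h=g_0(e^h\,\cdot,\cdot)$, where $h$ is a $g_0$-symmetric field of endomorphisms (a scalar function in the conformal case). Thus we identify $\GG$ with a separable Fr\'echet space $X$, with the topology of smooth convergence on compact sets. Note that $g_{h+\gamma}=e^\gamma g_h$ for functions $\gamma$.

\begin{definition}
Let $c\ge1$. A subset of $X$ is {\bf $c$-thin} if it has the form
\[
 \{\xi+e(\xi,\sigma):\xi\in X',\ \sigma\in[-1,1]^j\},
\]
where $X=X'\oplus E$ with $X'$ closed, $j+c\le\dim E<\infty$, and $e:X'\times[-1,1]^j\to E$ is Lipschitz with respect to some continuous seminorm on $X'$. A set has {\bf codimension at least $c$} if it is covered by countably many $c$-thin sets.
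\end{definition}

\begin{lemma}
If $B\subset X$ has codimension at least $c$ and $P$ is a manifold of dimension $d<c$, then a generic smooth family $P\to X$ misses $B$. In particular, $B$ is meager.
\end{lemma}

\begin{proof}
We may assume that $B$ is $c$-thin, and hence closed. Let $K\subset P$ be a closed coordinate ball. The families that meet $B$ over $K$ form a closed set. Given a family $t\mapsto\xi_t+e_t$, its translate by $e_0\in E$ meets $B$ over $K$ only if $e_0=e(\xi_t,\sigma)-e_t$ for some $(t,\sigma)\in K\times[-1,1]^j$. These $e_0$ have measure $0$, since $d+j<\dim E$. So the closed set has no interior.
\end{proof}

\section{Conical Immersions}\label{conical}

Let $M$ be an $m$-manifold without boundary that has $b\ge0$ disjoint ends $(0,1)\times L_s$, with each $L_s$ closed and connected, such that the complement of the sets $(0,\frac12)\times L_s$ is compact. If $m=1$, we require $b=0$. There are only countably many such $M$ up to diffeomorphisms that respect the product structure near infinity, so we may treat one $M$ at a time.

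Let $\rho$ be a smooth positive function on $M$ equal to the first coordinate far out on each end. Give $M$ a {\bf cylindrical metric}, equal there to $\rho^{-2}d\rho^2$ plus a metric on $L_s$. We write $\nabla$ for its connection.

\begin{definition}
An immersion $F:M\to N$ is {\bf conical} if for each end there is a point $p_s$ (the vertex) and a chart centered at $p_s$ in which, for small $\rho$,
\[
 F(\rho,\omega)=\rho\,(\phi_s(\omega)+v(\rho,\omega)).
\]
Here $(\rho,\omega)\mapsto\rho\phi_s(\omega)$ is an immersion, and $\nabla^jv\to0$ uniformly as $\rho\to0$, for every $j\ge0$.
\end{definition}

If $F$ is $g$-minimal, then the link $\phi_s/|\phi_s|$ is a minimal immersion of $L_s$ into the unit sphere of $(T_{p_s}N,g)$. For minimal $F$, we require that no link be an embedded equator. Such an end would be removable by Allard's theorem.

By Simon's theorem \cite{Si}, a compactly supported, multiplicity-one stationary varifold is parametrized by a conical immersion if at each singular point it has a multiplicity-one tangent cone with smooth link. At a branch point of order $Q-1$, a minimal surface has the form $\operatorname{Re}(\alpha w^Q)+O(|w|^{Q+1})$. This is conical with $\rho=|w|^Q$, and the link is a $Q$-fold great circle.

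\begin{lemma}\label{link}
Every link has index at least $n$. A $Q$-fold great circle has index $(n-2)(2Q-1)$.
\end{lemma}

\begin{proof}
The Jacobi operator of a $Q$-fold great circle consists of $n-2$ copies of $d^2/d\theta^2+1$ on a circle of length $2\pi Q$. This gives the formula, and, since $Q\ge2$, the case $m=2$.

Let $m\ge3$, and let $\phi$ be the link. For $e\in\RR^n$, the component $e^\perp$ normal to the cone is a Jacobi field of degree $0$ on the cone. Hence it is an eigensection on the link with eigenvalue $-(m-1)$; see \eqref{roots} below. So it suffices to show that $e\mapsto e^\perp$ is injective. If $e\ne0$ and $e^\perp\equiv0$, then $f=e\cdot\phi$ is not identically $0$, and its Hessian is $-f$ times the induced metric. By Obata's theorem \cite{Ob}, the link is intrinsically a unit sphere. By the Gauss equation it is totally geodesic. Thus it is an embedded equator, which we excluded.
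\end{proof}

To topologize the conical immersions of $M$, embed $N$ in a Euclidean space. We say that $F_i\to F$ if $F_i\to F$ smoothly on compact sets, the vertices converge, and on each end
\[
 \rho^{-1}(F_i-p_s(F_i))\to\rho^{-1}(F-p_s(F))
\]
uniformly with each $\nabla$-derivative. These functions and their derivatives extend continuously to $\rho=0$, so the topology is separable and metrizable. Consequently the space
\[
 \MM=\{(h,F): h\in X,\ F \text{ is a simple $g_h$-minimal conical immersion of } M\}
\]
is second countable.

\section{The Mean Curvature Operator}\label{operator}

Fix $(h_0,F)\in\MM$ and distinct points $x^0_1,\dots,x^0_k$ of $M$, and let $g=g_{h_0}$. Choose a chart about each vertex, and let $\exp$ be the exponential map of an auxiliary metric that is Euclidean in those charts. Let $\chi_s$ be a cutoff function that equals $1$ far out on the $s$th end, is supported where $F$ maps that end into the chart, and vanishes near the $x_i^0$. For $a=(a_s)\in(\RR^n)^b$ and a normal vectorfield $u$ along $F$, put
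\[
 \hat a=\sum\chi_sa_s,\qquad F_{a,u}(x)=\exp_{F(x)}(\hat a(x)+u(x)).
\]

Every conical immersion $F'$ close to $F$ is a reparametrization of some $F_{a,u}$, with $a_s=p_s(F')-p_s(F)$. As $F'\to F$, the quantities $a$ and $\rho^{-1}\nabla^ju$ tend to $0$ uniformly, and the reparametrization tends to the identity. Indeed, after we subtract $a_s$ and rescale, the pieces $\{t<\rho<2t\}$ of an end form a precompact family of immersions, so the tubular neighborhood theorem applies uniformly. We call $z=(h,a,u)$ the {\bf coordinates} of $(h_0+h,F')$.

Let $H(z)$ be the mean curvature vector of $F_{a,u}$ for the metric $g_{h_0+h}$, pulled back by the differential of $\exp$ and projected to the normal bundle of $F$. Thus $H$ vanishes on $\MM$. Its linearization at $0$ is
\[
 A(h,a,u)=Gh+T(a,u),\qquad T(a,u)=J(u+\hat a^\perp),
\]
where $J$ is the Jacobi operator. For functions $\gamma$,
\begin{equation}\label{G}
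 G\gamma=-\tfrac m2(\operatorname{grad}\gamma)^\perp.
\end{equation}

Far out on an end, $f:=F_{a,u}$ equals $F+a_s+u$. Its mean curvature is the normal part of the trace of $\nabla^2f+(\text{Christoffel symbols})(\nabla f,\nabla f)$, since the choice of connection on $M$ affects only the tangential part. By scaling, $\rho H$ is the projection of
\begin{equation}\label{Q}
 \mathcal Q\big(\tilde g(f),\ \rho\,\partial\tilde g(f),\ \rho^{-1}\nabla f,\ \rho^{-1}\nabla^2f\big),\qquad\tilde g=g_{h_0+h},
\end{equation}
for a fixed smooth function $\mathcal Q$. At $z=0$ the arguments stay in a compact subset of the domain of $\mathcal Q$, because the cone is immersed. In particular, $\rho Gh$ and $\rho T(a,0)$ are bounded, along with their $\nabla$-derivatives.

Let $H^q_\beta$ be the space of normal fields $u$ such that $\rho^{-\beta}u$ is in the Sobolev space $H^q$ of the cylindrical metric. Fix $\beta<1$ close to $1$, as in Theorem~\ref{index} below, and put
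\[
 Y=(\RR^n)^b\times H^2_\beta,\qquad Z=H^0_{\beta-2}.
\]
Since $\rho^{1-\beta}$ is square integrable, $A$ maps $X\times Y$ to $Z$, and coordinates of nearby points of $\MM$ lie in $X\times Y$. Let $\|h\|_j$ be the $C^j$ norm on a fixed compact neighborhood of $\overline{F(M)}$.

\begin{proposition}\label{difference}
Given $\delta>0$, there is a neighborhood of $(h_0,F)$ in $\MM$ such that the coordinates $z=(h,y)$ and $z'=(h',y')$ of any two of its points satisfy
\[
 \|A(z-z')\|_Z\le\delta\,(\|h-h'\|_2+\|y-y'\|_Y).
\]
\end{proposition}

\begin{proof}
By \eqref{Q} and the chain rule, if $\|h\|_2+|a|+\sup\rho^{-1}\sum_{j\le2}|\nabla^ju|$ is small enough, then
\[
 \rho\,|(DH(z)-A)(\dot h,\dot a,\dot u)|\le\delta'\Big(\|\dot h\|_2+|\dot a|+\rho^{-1}\sum_{j\le2}|\nabla^j\dot u|\Big)
\]
pointwise on the ends, with $\delta'$ as small as we like. The same holds on the compact part of $M$. Integrate along the segment from $z'$ to $z$, and use $H(z)=H(z')=0$. Then multiply by $\rho^{1-\beta}$ and take $L^2$ norms.
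\end{proof}

Choose coordinates on $M$ and trivialize the normal bundle near each $x_i^0$. Then $\exp$ gives a chart of $N$ in which that piece of $F_{a,u}$ is the graph of $u$. For $x=(x_1,\dots,x_k)$ near $x^0$, let
\[
 \Lambda^R_x(h,a,u)=(a,\ \text{the degree $R$ Taylor polynomials of $u$ at }x_1,\dots,x_k).
\]
We regard this as a point of the fixed vector space $\Pp_R$ consisting of all $a$ and all $k$-tuples of polynomial maps $\RR^m\to\RR^{n-m}$ of degree at most $R$.

The next two theorems are proved in \S\ref{pde}.

\begin{theorem}[Index Theorem]\label{index}
For $\beta<1$ close to $1$ and $q\ge0$, the operator $J:H^{q+2}_\beta\to H^q_{\beta-2}$ is Fredholm with index $-\sum_s\ind L_s$. The annihilator of its image consists of smooth Jacobi fields. Thus $T:Y\to Z$ has index $-I(F)$.
\end{theorem}

\begin{theorem}[Runge-Type Theorem]\label{runge}
The map $A:X\times Y\to Z$ is onto. The map $\Lambda^R_{x^0}:\ker A\to\Pp_R$ is onto in each of the following cases:
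\begin{enumerate}[\upshape(i)]
\item $R\le1$.
\item $\GG$ is the set of all metrics, and $F$ is strongly self-transverse.
\item No three of the points $F(x_i^0)$ coincide. If two coincide, then $n=2m$, and the principal angles between the two tangent planes are distinct and lie in $(0,\pi/2)$.
\end{enumerate}
\end{theorem}

\section{Families of Immersions}

We keep the notation of \S\ref{operator}. Suppose that one of (i)--(iii) holds. Then there is a finite-dimensional $E\subset X$ such that $A(E\times Y)=Z$ and such that $\Lambda^R_{x^0}$ maps
\[
 V:=\ker A\cap(E\times Y)
\]
onto $\Pp_R$. By the Index Theorem,
\begin{equation}\label{dimV}
 \dim V=\dim E-I(F).
\end{equation}
Choose a closed complement $X'$ of $E$ and a continuous projection $\pi:E\times Y\to V$. Write the coordinates of a point of $\MM$ as $z=(\xi+e,y)$ with $\xi\in X'$ and $e\in E$, and put $\tau=\pi(e,y)$.

\begin{theorem}[Structure Theorem]\label{structure}
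Let $K\subset M$ be compact, let $\ell\ge2$, and let $\delta>0$. There is a constant $C$ and a neighborhood of $(h_0,F)$ in $\MM$ such that for any two of its points, the error
\[
 \zeta=(\zeta_e,\zeta_a,\zeta_u):=(e,y)-(e',y')-(\tau-\tau')
\]
satisfies
\begin{equation}\label{lip}
 |\zeta_e|+|\zeta_a|+\|\zeta_u\|_{C^\ell(K)}\le C\|\xi-\xi'\|_{\ell+2}+\delta|\tau-\tau'|.
\end{equation}
\end{theorem}

\begin{proof}
The map $(A,\pi):E\times Y\to Z\times V$ is an isomorphism, and
\[
 \pi\zeta=0,\qquad A\zeta=A(z-z')-G(\xi-\xi').
\]
Apply Proposition~\ref{difference} with a small constant $\delta'$, and absorb the resulting multiple of $\|\zeta\|$. This gives
\begin{equation}\label{weak}
 \|\zeta\|_{E\times Y}\le C_1\|\xi-\xi'\|_2+C_1\delta'|\tau-\tau'|,
\end{equation}
with $C_1$ independent of $\delta'$.

Let $K_1$ be a smooth compact domain containing $K$. Subtracting the equations $H(z)=0$ and $H(z')=0$ gives a linear elliptic system for $u-u'$. Near $K_1$, its coefficients are uniformly close to those of $J$ in $C^{\ell+1}$, and its right side is controlled by $h-h'$ and $a-a'$. Interior estimates and \eqref{weak} give
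\[
 \|\zeta_u\|_{C^{\ell+1}(K_1)}\le C_2(\|\xi-\xi'\|_{\ell+2}+|\tau-\tau'|).
\]
Now use $\|\zeta_u\|_{C^\ell(K_1)}\le\eps\|\zeta_u\|_{C^{\ell+1}(K_1)}+C_\eps\|\zeta_u\|_{L^2(K_1)}$, choosing first $\eps$ and then $\delta'$.
\end{proof}

\section{The Codimension Theorem and Strong Transversality}

\begin{proof}[Proof of Theorem~\ref{count}]
Fix $M$ and the $l$ ends. Call $(h,F,x)\in\MM\times M^k$ {\em bad} if $I(F)\ge\iota$ and $F$ meets $W$ at $x$. By second countability, it suffices to show that each bad triple $(h_0,F,x^0)$ has a neighborhood in which the metrics of all bad triples lie in one $c$-thin set.

Take $R=1$ and $\ell=2$, and let $K$ be a neighborhood of the $x_i^0$. Nearby bad triples satisfy $\Theta(\Lambda^1_xz,x)=0$, where $\Theta$ is a local submersion from $\Pp_1\times\RR^{km}$ to $\RR^{\codim W}$ that defines $W$. The linear map
\[
 L:V\times\RR^{km}\to\RR^{\codim W},\qquad L(\dot\tau,\dot x)=D\Theta(0,x^0)(\Lambda^1_{x^0}\dot\tau,\dot x)
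\]
is onto. By \eqref{dimV}, its kernel has dimension at most $\dim E-c$.

Let $(z,x)$ and $(z',x')$ be bad triples in a small neighborhood. Write
\[
 \Lambda^1_xz-\Lambda^1_{x'}z'=\Lambda^1_x(z-z')+(\Lambda^1_x-\Lambda^1_{x'})z'.
\]
By \eqref{lip} and the smallness of $u'$ in $C^2(K)$, this differs from $\Lambda^1_{x^0}(\tau-\tau')$ by at most
\[
 C\|\xi-\xi'\|_4+\delta(|\tau-\tau'|+|x-x'|),
\]
where $\delta$ is as small as we like. Since $\Theta$ is $C^1$ and vanishes at both triples, $|L(\tau-\tau',x-x')|$ satisfies a bound of the same form. Let $\sigma$ be the orthogonal projection of $(\tau,x-x^0)$ to $\ker L$. For small $\delta$, it follows that
\[
 |\tau-\tau'|+|x-x'|\le C(\|\xi-\xi'\|_4+|\sigma-\sigma'|).
\]
By \eqref{lip}, $e$ is therefore a Lipschitz function of $(\xi,\sigma)$ on the set of bad triples, and $\sigma$ is bounded. Extend each component of $e$ to a Lipschitz function on $X'\times\ker L$. The metrics $h_0+\xi+e$ then lie in a $c$-thin set.
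\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\kappa=n-m$, and let $\Gamma'$ be $\Gamma$ or $N$, of codimension $\kappa'$. Let $W_k\subset\Gr^k$ consist of the $k$-tuples of planes at a common point of $\Gamma'$ whose conormal spaces, together with that of $\Gamma'$, are linearly dependent.

Having a common base point in $\Gamma'$ is a condition of codimension $(k-1)n+\kappa'$. Dependence means that a certain $(n-\kappa')\times k\kappa$ matrix has rank less than $k\kappa$, which is a condition of codimension at least $n-\kappa'-k\kappa+1$. So $W_k$ is a finite union of submanifolds of codimension at least
\[
 (k-1)n+\kappa'+(n-\kappa'-k\kappa+1)=km+1.
\]
Theorem~\ref{count} gives (1).

For (2), apply Theorem~\ref{count} to $\Gamma\subset N$, to the diagonal in $N^2$, and to the set of $(p,P)\in N\times\Gr$ with $P$ based at $p$. The values of $c$ are $\codim\Gamma$, $n$, and $n-m$. For (3), take $k=l=0$ and $\iota=1$, and use Lemma~\ref{link}.
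\end{proof}

\section{Transversality of Jets}

We use Yomdin's form of Sard's theorem \cite{Yo}: if $f$ is a $C^\infty$ map from a manifold to $\RR^p$, then the image of a compact set of critical points has upper Minkowski dimension at most $p-1$. In particular, its $\eps$-neighborhood has volume $O(\eps^{1/2})$.

\begin{proof}[Proof of Theorem~\ref{jets}]
After discarding a meager set of metrics, we may assume that (ii) or (iii) of Theorem~\ref{runge} always holds. For the set of all metrics, this follows from Theorem~\ref{main}, and for $k=1$ it is trivial. If $2m<n$, Theorem~\ref{count} excludes double points, with $c=n-2m$. If $2m=n$, it excludes triple points, with $c=m$, and double points with exceptional angles, with $c=1$.

Now call $(h,F,x)$ {\em bad} if transversality to $W$ fails at $x$. Let $(h_0,F,x^0)$ be a bad triple satisfying (ii) or (iii). It suffices to show that the metrics of the nearby bad triples form a nowhere dense set.

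Take $R=r+2km+1$ and $\ell=R+1$. Let $K$ be a neighborhood of the $x_i^0$, let $D\subset K^k$ be a small closed cube centered at $x^0$, and let $W_0$ be a compact neighborhood in $W$ of the multijet of $F$ at $x^0$.

Evaluation of $r$-jets is a submersion $\Pp_R\times\RR^{km}\to(J^r)^k$, so the preimage of $W$ is a manifold. Let $\mathcal C$ be the set of elements of the closed unit ball of $\Pp_R$ whose jet map fails to be transverse to $W$ at some $x\in D$ that it maps into $W_0$. Then $\mathcal C$ is the image of a compact set of critical points of the projection from that manifold to $\Pp_R$. So Yomdin's theorem applies to $\mathcal C$.

Let $S$ be the closure in $X'\times V$ of the set of $(\xi,\tau)$ that come from nearby bad triples. By \eqref{lip}, $(e,a,u|_K)$ is a Lipschitz function of $(\xi,\tau)$, with $u|_K$ measured in $C^{R+1}$. Hence it extends to $S$, and \eqref{lip} continues to hold. For each point of $S$, the graph of $u$ fails to be transverse to $W$ at some $x\in D$ whose multijet lies in $W_0$.

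Fix $\xi$. We claim that $S_\xi=\{\tau:(\xi,\tau)\in S\}$ has measure $0$ in $V$. Divide $D$ into $O(s^{-km})$ cubes of side $s$. Suppose that transversality fails at a point $x$ of the cube with center $x'$. This failure depends only on the $(r+1)$-jet of $u$ at $x$, and that jet differs by $O(s^{R-r})$ from the $(r+1)$-jet at $x$ of the polynomials $\Lambda^R_{x'}z$. Correcting those polynomials accordingly, we see that
\begin{equation}\label{near}
 \operatorname{dist}(\Lambda^R_{x'}z,\mathcal C)\le Cs^{R-r}.
\end{equation}

Let $\sigma$ be the orthogonal projection of $\tau$ to $V\cap\ker\Lambda^R_{x^0}$. If $D$ and $\delta$ are small, then by \eqref{lip} the map $\tau\mapsto(\Lambda^R_{x'}z,\sigma)$ on $S_\xi$ differs from a fixed linear isomorphism by a map with small Lipschitz constant. So it has a Lipschitz inverse, uniformly in $x'$. The $\tau$ satisfying \eqref{near} therefore have measure $O(s^{(R-r)/2})$. Summing over the cubes, $S_\xi$ has measure $O(s^{1/2})$ for every small $s$. This proves the claim.

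The set $\{\xi+e(\xi,\tau):(\xi,\tau)\in S\}$ is closed, because $\tau$ is bounded. Since $\dim V\le\dim E$ and $e$ is Lipschitz, this set meets each translate of $E$ in a set of measure $0$. Thus it is nowhere dense.
\end{proof}

\begin{proposition}\label{triple}
Let $m=2$, and let $\GG$ be the conformal class of the flat torus $(\RR/2\pi\mathbf Z)^3$. The conclusion of Theorem~\ref{jets} fails for some $W\subset(J^3)^3$.
\end{proposition}

\begin{proof}
For $\gamma=\sum_i(1-\cos y_i)$, the three tori $\{y_i=0\}$ are strictly stable minimal surfaces for $e^\gamma g_0$. So they persist for all nearby $\gamma$, and so does their transverse triple point.

In flat terms, the three sheets satisfy $H_i=\partial_{\nu_i}\gamma$, where $\nu_i$ is the unit normal and $H_i$ the scalar mean curvature. At the triple point, their $2$-jets therefore determine $D\gamma$. The tangential gradient of $H_i$ is the tangential part of $(D^2\gamma)\nu_i$ plus terms determined by the $2$-jets. The linear map from symmetric matrices $D^2\gamma$ to these three tangential parts is a map $\RR^6\to\RR^6$ that kills the identity matrix. So the three gradients of the $H_i$ lie in a proper affine subspace determined by the $2$-jets, whereas arbitrary $3$-jets realize all gradients.

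The triples of $3$-jets allowed by these conditions thus form a semialgebraic set of codimension at least $6+1$. It is a finite union of submanifolds $W$ of codimension at least $7$. As $\dim M^3=6$, transversality to them means avoiding them, and this fails for an open set of $\gamma$.
\end{proof}

\section{PDE}\label{pde}

\begin{proof}[Proof of Theorem~\ref{index}]
Replacing $\rho$ by $\rho|\phi_s|$ does not change the function spaces, so we may assume that $|\phi_s|=1$. On an end, identify the normal bundle of $F$ with that of the link by orthogonal projection. As $\rho\to0$, the coefficients of $\rho^2J$ converge with their derivatives to those of
\[
 (\rho\partial_\rho)^2+(m-2)\rho\partial_\rho-(m-1)+J_s,
\]
where $J_s$ is the Jacobi operator of the link. Each eigenvalue $\lambda$ of $-J_s$ contributes two indicial roots, the solutions $\mu$ of
\begin{equation}\label{roots}
 (\mu-1)(\mu+m-1)=\lambda.
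\end{equation}
If $\lambda<0$, both have real part in $(1-m,1)$. If $\lambda\ge0$, neither does.

We use the theory of Lockhart and McOwen \cite{LM}: if $\beta$ is not the real part of an indicial root, then $J:H^{q+2}_\beta\to H^q_{\beta-2}$ is Fredholm, with an index $i(\beta)$ independent of $q$; and as $\beta$ decreases, $i(\beta)$ increases by the number of roots crossed, counted with multiplicity. (Coefficients that converge without a rate are allowed, since $J$ is then a perturbation of arbitrarily small norm of an operator that is dilation invariant far out on the ends.)

Now $J$ is formally self-adjoint for a volume form comparable to $\rho^m$ times the cylindrical one. So the annihilator of the image at weight $\beta$ is the kernel at weight $2-m-\beta$, and $i(2-m-\beta)=-i(\beta)$. For $\beta<1$ close to $1$, exactly $2\sum_s\ind L_s$ roots lie between these two weights. Hence $i(\beta)=-\sum_s\ind L_s$.
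\end{proof}

\begin{proof}[Proof of Theorem~\ref{runge}]
Let $U$ be the set of $x\in M$ such that $F^{-1}(F(x))=\{x\}$ and $F(x)$ is not a vertex. It is open and dense, and near $F(x)$, for $x\in U$, the closure of $F(M)$ is a single embedded sheet. By \eqref{G}, every smooth normal field with compact support in $U$ equals $G\gamma$ for some function $\gamma$. A smooth Jacobi field that annihilates all such fields vanishes on $U$, and hence everywhere. So by Theorem~\ref{index},
\begin{equation}\label{onto}
 G(X)+J(H^{q+2}_\beta)=H^q_{\beta-2}\quad\text{for every }q\ge0.
\end{equation}
In particular, $A$ is onto, and every $a$ occurs in some element of $\ker A$.

Suppose that a linear functional on $\Pp_R$ annihilates $\Lambda^R_{x^0}(\ker A)$. Write it as $\alpha(a)+\psi(u)$, where $\psi$ is a distribution of order at most $R$ supported at the $x_i^0$. It suffices to show that $\psi=0$, for then $\alpha=0$ too.

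Take $q>R+m$, and define a functional $v$ on $H^q_{\beta-2}$ by
\[
 v(Gh+Ju)=\psi(u).
\]
It is well defined by \eqref{onto} and the assumption on $\psi$. It is continuous because $J$ is Fredholm. As compactly supported fields are dense, we may regard $v$ as a distribution. It satisfies
\[
 Jv=\psi,\qquad v(Gh)=0\quad\text{for all }h\in X.
\]
Thus $v$ is smooth away from the $x_i^0$ and vanishes on $U$, so it is supported at the $x_i^0$. If $v$ has order exactly $j$ at one of these points, then by ellipticity $Jv$ has order exactly $j+2$ there. In case (i), it follows that $v=0$ and $\psi=0$.

In case (ii), let $\mathcal Z$ be a compactly supported vectorfield on $N$. Choose $h$ so that the first variation of the metric is the Lie derivative of $g$ along $\mathcal Z$. Then $Gh=J(\mathcal Z^\perp)$, so $\psi(\mathcal Z^\perp)=0$. By strong self-transversality, there are coordinates near each $F(x_i^0)$ in which the sheets containing the marked points are the zero sets of disjoint blocks of coordinates. So $\mathcal Z^\perp$ can be prescribed independently on those sheets. Hence $\psi=0$.

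In case (iii), suppose that $v\ne0$ at some marked point with image $p$. Let $j$ be the largest order of $v$ at the marked points over $p$. Let $P_i$ be the orthogonal projections to their tangent planes. Take $\gamma(y)=(\eta\cdot y)^{j+1}$ in normal coordinates at $p$, cut off away from $p$. Then $v(G\gamma)=0$ and \eqref{G} give
\[
 \sum_iq_i(\eta)=0,\qquad q_i(\eta)=S_i(P_i\eta)\cdot(\eta-P_i\eta),
\]
where $S_i$ is the degree $j$ part of the symbol of $v$ at $x_i^0$. It is a homogeneous polynomial with values in the normal space. Some $q_i$ is nonzero, so there must be two sheets, and $q_1=-q_2\ne0$.

The matrices $B$ such that $Dq_1(\eta)B\eta\equiv0$ form a Lie algebra. Since $q_1$ is homogeneous of degree $j$ both in $P_1\eta$ and in $P_2\eta$, this algebra contains $B_1=P_1-P_2$ and $B_2=[P_1,P_2]$.

Split $T_pN$ into $m$ orthogonal planes, in the $i$th of which the two tangent spaces are lines at angle $\theta_i$. On that plane, $B_1$ is symmetric with eigenvalues $\pm\sin\theta_i$, and $B_2$ is skew and nonzero. The map $B\mapsto[B_1,[B_1,B]]$ multiplies the $i$th block of $B_2$ by $4\sin^2\theta_i$. These numbers are distinct, so each block of $B_2$ separately belongs to the algebra. That block and its bracket with $B_1$ generate $\mathfrak{sl}_2(\RR)$ on the $i$th plane. Thus $q_1$ is invariant under $SL_2(\RR)^m$, which has a dense orbit. So $q_1$ is constant, which is impossible for a nonzero form of degree $j+1$.
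\end{proof}

\section{Area-Minimizing Cycles of Any Dimension}

\begin{proof}[Proof of Theorem~\ref{minimizers}]
Let $B_t$ be the open ball of radius $t$ in $\RR^m$. Fix the following data: a homology class, a compact set $W_0\subset W$, nonzero multiplicities $\theta_1,\dots,\theta_k$, a bound $C_0$, and disjoint cylinders
\[
 C_i=\{(x,y):x\in B_1,\ |y|<1\},
\]
each compactly contained in a coordinate chart. Let $\mathcal A$ be the set of metrics having a minimizer $T$ in the class such that:
\begin{enumerate}[\upshape(a)]
\item in $C_i$, the cycle $T$ is $\theta_i$ times the graph of a function $u_i$ with $|u_i|\le\frac12$ and $\|u_i\|_{C^2}\le C_0$;
\item the graphs fail to be transverse to $W$ at a point of $(\overline B_{1/2})^k$ whose multijet lies in $W_0$.
\end{enumerate}
Countably many such sets cover the exceptional metrics. Each is closed, by compactness of minimizers and elliptic regularity. Suppose that $\mathcal A$ has an interior point $g$, with minimizer $T^0$ and graphs $u_i^0$.

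By the usual multijet transversality theorem, there are arbitrarily small smooth $w_i$, supported in $B_{2/3}$, such that the graphs of $U_i=u_i^0+w_i$ are transverse to $W$ over $(\overline B_{1/2})^k$. Let $\eta(x)\ge0$ and $\chi(y)\ge0$ be smooth, compactly supported in the unit balls, and equal to $1$ on the balls of radius $3/4$. Define functions supported in the cylinders by
\[
 \gamma_1=\chi(y)\,f_i(x)\cdot(y-U_i(x)),\qquad\gamma_2=\eps\,\chi(y)\eta(x)\,|y-U_i(x)|^2\quad\text{in }C_i.
\]
Here $f_i$ is chosen to make the graph of $U_i$ minimal for $g_1=e^{\gamma_1}g$. This determines $f_i$; it is supported in $B_{2/3}$ and tends to $0$ smoothly with $w_i$. The graph is also minimal for $g_2=e^{\gamma_2}g_1$. Fix $\eps>0$ so small that $g_2\in\mathcal A$ for all small $w$. Let $T$ be a $g_2$-minimizer satisfying (a) and (b), with graphs $U_i+v_i$.

Compare $T$ with the cycle obtained from $T^0$ by replacing each $u_i^0$ by $U_i$. Compare $T^0$ with the cycle obtained from $T$ by replacing each $U_i+v_i$ by $u_i^0+v_i$. All four cycles are homologous. When we add the two inequalities, the areas outside the cylinders cancel, leaving
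\[
 \sum_i|\theta_i|\big(\area_{g_2}(U_i+v_i)-\area_g(u_i^0+v_i)\big)\le\sum_i|\theta_i|\big(\area_{g_2}(U_i)-\area_g(u_i^0)\big).
\]
Put $\mathcal D_i(v)=\area_{g_1}(U_i+v)-\area_g(u_i^0+v)$. Estimating the contribution of $\gamma_2$ from below, we get
\[
 c\,\eps\sum_i\int_{B_{3/4}}|v_i|^2\le\sum_i|\theta_i|\,(\mathcal D_i(0)-\mathcal D_i(v_i)),
\]
with $c>0$ independent of $w$.

The integrand of $\mathcal D_i$ vanishes outside $B_{2/3}$. Its second derivatives in $(v,Dv)$ tend to $0$ with $w$, uniformly along the segment from $0$ to $v_i$. The first variation of $\mathcal D_i$ at $0$ vanishes, because both graphs are minimal. So the right side is at most $o(1)\sum_i\|v_i\|^2_{H^1(B_{2/3})}$ as $w\to0$.

But $v_i$ is the difference of two $g_2$-minimal graphs with bounded $C^2$ norms. Interior elliptic estimates give $\|v_i\|_{H^1(B_{2/3})}\le C\|v_i\|_{L^2(B_{3/4})}$. Hence for small $w$, each $v_i$ vanishes on $B_{3/4}$. This contradicts (b).
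\end{proof}

\section{Regularity of Two-Dimensional Surfaces in Generic Families}

\begin{proof}[Proof of Theorem~\ref{surfaces}]
By Lemma~\ref{link}, a branch point of order $Q-1$ contributes
\[
 (n-2)(2Q-1)-n=2(n-2)(Q-1)-2\ge2n-6
\]
to $I(F)$. So (1) is Theorem~\ref{count} with $k=l=0$.

By the theorem of Chang and De Lellis--Spadaro--Spolaor \cite{Ch,DSS}, the support of the integral cycle in (2) is the image of a simple branched minimal immersion $F$ of a closed surface. Since $2n-6\ge n-2$, we may assume by (1) that $F$ has no branch points. Then it has a double point.

The tangent cone at that point is an area-minimizing sum of planes. By Morgan's theorem \cite{Mor}, two distinct planes in such a cone are complex lines for some orthogonal complex structure on their span. So some two sheets have tangent planes $P,P'$ whose two principal angles are equal (possibly $0$). This condition depends only on the conformal class.

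Given $P$, such a plane $P'$ is either orthogonal to $P$ or is the graph of a linear map $B:P\to P^\perp$ with $B^*B$ a multiple of the identity. The first case has codimension $4$. The second has codimension $2$ where $B\ne0$, and codimension $2(n-2)$ where $B=0$. So $F$ meets one of finitely many submanifolds of $\Gr^2$ of codimension at least $n+2$. Theorem~\ref{count} gives $c=n+2-4=n-2$.

A locally minimizing $2$-cycle mod $2$ is smoothly immersed, and distinct tangent planes at a point are orthogonal (see \cite{Mor} and \cite[\S12]{W}). Equal or orthogonal pairs have codimension at least $4$, so in that case $c=n$.
\end{proof}

\section{Persistent Branch Points}

\begin{lemma}\label{example}
For each $n\ge3$, there is a metric conformal to a flat $n$-torus and a simple, closed, connected, oriented minimal surface $F$ with branch points, exactly one if $n\ge4$. Near each branch point, the metric is flat and $F$ has the form
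\[
 w\mapsto\big(w^2,\ \operatorname{Re}(\alpha w^3)+O(|w|^4)\big),\qquad0\ne\alpha\in\CC^{n-2}.
\]
\end{lemma}

\begin{proof}
If $n\ge4$, intersect the cusp $w\mapsto(w^2,w^3)\in\CC^2$ with a small ball. Close it up smoothly with a Seifert surface of its boundary knot, pushed outside the ball. The result is embedded away from the cusp point. By \eqref{G}, which is exact for functions vanishing on the surface, a conformal change supported away from that point makes it minimal.

If $n=3$, we use Schwarz reflection. Let $ABCD$ be a horizontal rhombus with angle $2\pi/3$ at $A$ and $C$. It is the union of two triangles of an equilateral tiling. Let $\Delta$ be the minimal graph over the rhombus with boundary values $0$ on $AB$ and $AD$, and $1$ on $CB$ and $CD$. It is bounded by a hexagon with vertical edges over $B$ and $D$.

The half-turns about the six edges preserve the vertex set of the tiling times $\mathbf Z$, and they generate a crystallographic group. Glue copies of $\Delta$, indexed by this group, along their edges, and divide by the subgroup of translations. We get a closed connected minimal surface in a flat torus. The vertices are removable singularities of its conformal parametrization \cite{SU}.

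Since $\Delta$ lies in the convex prism over the rhombus between heights $0$ and $1$, it has no branch points on the open edges (by the Hopf lemma), and its corner angles are those of the hexagon. Four copies meet at each right angle, so those points are unbranched. Six copies meet at $A$ and at $C$, giving branch points of order one. There the height above the horizontal tangent plane is harmonic. It has a strict sign in a sector of angle $\pi/3$ in the conformal parameter and vanishes on the sides of the sector. So it vanishes to order exactly $3$.

The linear parts of the group form $D_3\times\mathbf Z_2$, which has a character equal to $-1$ on all six half-turns. So the surface is orientable. If two copies of $\Delta$ share an open set, then by analyticity they agree over a triangle of the tiling. The side of that triangle on which the height is not constant determines the rhombus, so the copies coincide. Finally, the group consists of proper motions that preserve the parity of integer heights, so only the identity maps $\Delta$ to itself. Thus the surface is simple.
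\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $F$ be as in Lemma~\ref{example}. We modify \S\ref{operator} by taking $u$ in the weighted H\"older space $C^{2,1/2}_{5/4}$, and by also tilting the ends. That is, we add to $\hat a$ the field $\hat\mu=\sum\chi_s\mu_s(w^2)$, where $\mu_s:\CC\to\RR^{n-2}$ is real linear.

A plane is minimal for every constant metric. In \eqref{Q}, the arguments differ by $O(\rho^{1/4})$ from those of a tilted double plane in the constant metric $\tilde g(a_s)$. Hence $H$ is a $C^1$ map of $(h,a,\mu,u)$ into $C^{0,1/2}_{-3/4}$, with $h$ measured in $C^5$. Its linearization in $y=(a,\mu,u)$ is
\[
 Ty=Jv,\qquad v=u+(\hat a+\hat\mu)^\perp.
\]
The Fredholm theory of \S\ref{pde} holds equally in H\"older spaces \cite{MP}. The indicial roots are the multiples of $1/2$. Passing from a weight just below $1$ to the weight $5/4$ crosses $2(n-2)$ roots at each end. So each branch point contributes
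\[
 n+2(n-2)-3(n-2)-2(n-2)=6-2n
\]
to the index of $T$. The total index is $6-2n$, since there is only one branch point when $n\ge4$.

The map $y\mapsto v$ is injective. Indeed, write $a_s=(a',a'')\in\CC\times\RR^{n-2}$. On the $s$th end,
\[
 v=a''-\tfrac32\operatorname{Re}(\alpha a'w)+O(|w|^2).
\]
So $v=0$ forces $a_s=0$. Then $v=\mu_s(w^2)+O(|w|^{5/2})$ forces $\mu_s=0$, and so $u=0$.

Next we arrange that $T$ is injective. Let $\eta\ge0$ be a bump function about a point where $F$ is embedded, and multiply the metric by $\exp(t\eta d^2)$, where $d$ is the distance to the surface. Then $F$ remains minimal, and $J$ becomes $J-2t\eta$.

Suppose that the new operator has a unit kernel element $y_i$ for each of a sequence of nonzero $t_i\to0$. Since $T$ is Fredholm, a subsequence converges to a unit $y_0\in\ker T$. The corresponding fields $v_i$ are bounded, with gradients $O(\rho^{-1/2})$ in the induced metric. So Green's formula has no boundary terms, and it gives $\int\eta\,v_0\cdot v_i=0$. Hence $\int\eta|v_0|^2=0$, and $v_0=0$ by unique continuation. This is a contradiction. Thus, after a small conformal change, $T$ is injective, with cokernel of dimension $2n-6$.

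As in \eqref{onto}, there are functions $\gamma_1,\dots,\gamma_{2n-6}$ such that the $G\gamma_i$ span a complement of the image of $T$. For the family $h_t=\sum t_i\gamma_i$, the derivative of $(t,y)\mapsto H(h_t,y)$ at $0$ is an isomorphism. By the implicit function theorem, for every nearby family, conformal or not, the equation $H(h_t,y)=0$ has a small solution $(t,y)$.

The solution is a smooth minimal immersion whose ends are $C^1$-asymptotic to double planes. Each end is quasi-isometric to the tip of a flat cone, and so is conformally a punctured disk. The punctures are removable \cite{SU}, and they are branch points because the density of each end is $2$. The surface is connected and still has an open set of points where it is one-to-one, so it is simple \cite{GOR}.
\end{proof}

\end{document}
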